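\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\title[The optimal range for rationality of cycles]{The optimal range for rationality of cycles over function fields of generically split varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\QZ}{\mathbb Q_p/\mathbb Z_p}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\langle p\rangle}
\newcommand{\et}{\text{\'et}}
\newcommand{\Fs}{F_{\mathrm{sep}}}
\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
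\DeclareMathOperator{\Hom}{Hom}
\begin{document}

\begin{abstract}
Let $X$ be a generically split variety over a field $F$ of any characteristic. We show that $CH(Y)\to CH(Y_{F(X)})$ is surjective up to a given codimension for all equidimensional $Y$ as soon as it is so for $Y=X$. Locally at a prime $p$, the first failure occurs in a codimension of the form $(p^n-1)/(p-1)$. As a consequence, a theorem of Fino on the groups $F_4$ ($p=3$) and $E_8$ ($p=5$) extends to all semisimple groups of inner type and all primes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$ and a prime $p$, possibly equal to the characteristic of $F$. Unless they are called integral, Chow groups and Chow motives have coefficients in $\Zp$. A smooth projective geometrically integral variety $Z$ is \emph{split} over an extension $K/F$ if the motive of $Z_K$ is a finite sum of Tate motives. It is \emph{generically split} if it is split over $F(Z)$. A class on $\ov Z=Z_{\Fs}$ is \emph{rational} if it comes from $Z$. Let $d(Z)\leq\infty$ be the smallest codimension of a non-rational element of $CH(\ov Z)$. Finally, put
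\[b_n=\frac{p^n-1}{p-1},\qquad \Theta^{n+1}(Z)=\operatorname{Ker}\bigl(H^{n+1}(F)\to H^{n+1}(F(Z))\bigr),\]
where $H^{n+1}(-)=H^{n+1}_{\et}(-,\QZ(n))$ (Kato's group in characteristic $p$). Our main result is the following.

\begin{thm}\label{main}
Let $Z$ be a generically split $F$-variety and $d=d(Z)$. Let $X$ be a smooth projective geometrically integral variety which is split over $F(Z)$, for instance $X=Z$. For an equidimensional variety $Y$, consider
\[\operatorname{res}\colon CH(Y)\to CH(Y_{F(X)}).\]
\begin{enumerate}
\item The map $\operatorname{res}$ is surjective in codimension $<d$.
\item If $d$ is finite, then $d=b_n$ for some $n\geq1$, and $\Theta^{n+1}(Z)$ is finite and nonzero. The map $\operatorname{res}$ is surjective in codimension $d$ whenever $\Theta^{n+1}(X)$ injects into $H^{n+1}(F(\zeta))$ for every generic point $\zeta$ of $Y$.
\item If $d$ is finite and $X=Z$, both bounds are optimal: surjectivity fails in codimension $d$ for $Y=Z$, and in codimension $d+1$ for some rational variety $Y$.
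\end{enumerate}
\end{thm}

We prove it in section 3.

Results of this kind go back to Vishik's Main Tool Lemma for quadrics \cite{Vi1,Vi2}. Karpenko and Merkurjev \cite[Theorem 4.3]{KM} obtained the bound $b_n$ for generic splitting varieties of a symbol of degree $n+1$, in characteristic $0$. In arbitrary characteristic, Fino obtained the bound $p+1$ for projective homogeneous varieties of type $F_4$ with $p=3$ and of type $E_8$ with $p=5$ \cite[Theorem 1.1]{Fi1}, and then for $\mathbf{SL}_1(A)$-torsors with $A$ of degree $p$ \cite{Fi2}. The proofs in \cite{KM} and \cite{Fi1} rest on the Chow groups of a Rost motive. In Theorem \ref{main} no symbol is involved, and the indecomposable summands of the motive of $Z$ can have arbitrarily large rank. The relation between Morava K-theories, Galois cohomology and Chow groups of small codimension, which guides our proof, was brought out in characteristic $0$ by Sechin and Semenov \cite{SS} and by Lavrenov and Sechin \cite{LS}.

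The proof has two parts. If the cycles of codimension $\leq b_{n-1}$ on $\ov Z$ are rational, a power operation shows that the cobordism motive of $X$ splits after inverting any one of $p,v_1,\dots,v_{n-1}$. This part is inspired by the Hopf-theoretic view of the $J$-invariant \cite{PS} and by the arguments of Browder, Lin and Kane on finite $H$-spaces \cite{Ka}. We then combine local cohomology along $(p,v_1,\dots,v_{n-1})$ with the Beilinson--Lichtenbaum theorem to see that $X$ acquires no new cycles of codimension $<b_n$ over any field extension. This replaces Voevodsky's method of Milnor operations \cite{Vo} used in \cite{KM}; the range is that of Wilson's splitting theorem \cite{Wi}. When $\operatorname{char}F=p$, and only then, we rely on the recent preprint of Bachmann and Hopkins \cite{BHop}.

\medskip

Let $G$ be a semisimple group of inner type and $\mathfrak B$ its variety of Borel subgroups. Let $(j_1,\dots,j_r)$ be its $J$-invariant modulo $p$, relative to generators of codimensions $d_1,\dots,d_r$ of the Chow ring modulo $p$ of the split adjoint group \cite[\S4]{PSZ}. By the definition of the $J$-invariant, $d(\mathfrak B)=\min\{d_i\mid j_i>0\}$. Every projective homogeneous $G$-variety is cellular over $F(\mathfrak B)$, and it is stably birational to $\mathfrak B$ if its function field splits $G$. So we obtain:

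\begin{cor}\label{groups}
For every projective homogeneous $G$-variety $X$ and every equidimensional $Y$, the map $CH(Y)\to CH(Y_{F(X)})$ is surjective in codimension $<\min\{d_i\mid j_i>0\}$. This bound is optimal if $G$ splits over $F(X)$.
\end{cor}

Applying Theorem \ref{main} at every prime gives a statement on integral Chow groups.

\begin{cor}\label{integral}
Let $X$ be generically split with integral coefficients. The integral map $CH(Y)\to CH(Y_{F(X)})$ is surjective in codimension $\leq m$ for all equidimensional $Y$ if and only if it is so for $Y=X$.
\end{cor}

\begin{rem}
Let $G$ be of type $F_4$ or $E_8$. The group $\Theta^3(\mathfrak B)$ contains $\Theta^3(X)$ and is generated by the $p$-part of the Rost invariant, whose order divides $60$ \cite[Part II, \S\S9, 16]{GMS}. In Fino's two cases the only $d_i$ is $p+1$. If $X_{F(\zeta)}$ has no zero-cycle of degree prime to $p$, then $d(\mathfrak B_{F(\zeta)})=p+1$, so the generator survives over $F(\zeta)$ by Theorem \ref{main}(2). We thus recover both assertions of \cite[Theorem 1.1]{Fi1}.

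For $E_8$ the $d_i$ are $3,5,9,15$ if $p=2$, and $4,10$ if $p=3$ \cite[Table 4.13]{PSZ}. Hence, if the Rost invariant vanishes, the integral map is surjective in codimension $<15$, for all $X$ and in every characteristic.
\end{rem}

\begin{rem}
We do not determine the optimal range when $X$ is not generically split, and Corollary \ref{integral} does not extend to all projective homogeneous varieties. Indeed, let $X$ be a $3$-dimensional quadric whose even Clifford algebra $D$ is a division algebra. Over $F(X)$ the index of $D$ is $2$, and $CH^{\leq2}(X_{F(X)})$ is generated by powers of the hyperplane class. So surjectivity holds in codimension $\leq2$ for $Y=X$. It fails in codimension $2$ for the Severi--Brauer variety $Y$ of $D$. On $Y_{F(X)}$ there is a curve of degree $1$. On $Y$ all curves have even degree, since $Y$ has a divisor of degree $2$ and the degrees of its closed points are divisible by $4$.
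\end{rem}

\section{Cobordism of generically split varieties}

This section contains two propositions. The first provides a power operation on algebraic cobordism in every characteristic, and the second applies it to $Z$. From now on, $X$ and $Z$ are as in Theorem \ref{main}. Specializing a decomposition of the diagonal shows that both are split over every field over which $Z$ has a point, in particular over $\Fs$.

\medskip

We begin by fixing notation. Let $[p](t)=t\pp$ be the $p$-series of the universal formal group law. Choose polynomial generators $a_j$ of the Lazard ring, of degree $-j$, such that $v_i=a_{p^i-1}$ is congruent modulo $p$ to the coefficient of $t^{p^i}$ in $[p](t)$. Put $v_0=p$ and $\Lambda=\Zp[a_1,a_2,\dots]$. The Hopkins--Morel isomorphism
\[\MGL/(a_1,a_2,\dots)\simeq H\mathbb Z\]
is proved over a field, away from the characteristic, in \cite{Ho1}, and over every base scheme in \cite[\S1.2]{BHop}. Write $\Omega^m(-)=\MGL_{(p)}^{2m,m}(-)$. For a smooth variety $U$, the resulting slice spectral sequence \cite[\S8]{Ho1} gives
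\begin{equation}\label{HM}
\begin{gathered}
\MGL_{(p)}^{a,m}(U)=0\ \ (a>2m),\qquad \Omega^m(U)=0\ \ (m>\dim U),\\
\Omega(\Spec F)=\Lambda,\qquad \Omega(U)/(a_1,a_2,\dots)\Omega(U)=CH(U).
\end{gathered}
\end{equation}
By the first vanishing, the $(2*,*)$-cohomology of $U$ with coefficients in a quotient $\MGL_{(p)}/(\lambda_1,\lambda_2,\dots)$ is $\Omega(U)/(\lambda_1,\lambda_2,\dots)\Omega(U)$.

We work in the stable $\infty$-category of $\MGL_{(p)}$-modules over $F$, with unit $\one$. For a module $Q$, put
\[Q\{m\}=\Sigma^{2m,m}Q,\qquad \pi_k^m(Q)=Q^{2m-k,m}(\Spec F),\qquad \pi_k(Q)=\textstyle\bigoplus_m\pi_k^m(Q).\]
Let $h(X)$ be the dual of the motive of $X$, so that $\pi_k^m(Q\otimes h(X))=Q^{2m-k,m}(X)$.

By \eqref{HM}, the kernel of the map of rings of correspondences $\Omega^{\dim X}(X\times X)\to CH^{\dim X}(X\times X)$ is nilpotent (compare \cite[\S2]{VY}). Therefore, over a field which splits $X$, the module $h(X)$ is a finite sum of twists of $\one$. In particular $\Omega(\ov X)$ is free over $\Lambda$ on any homogeneous lift of a homogeneous basis of $CH(\ov X)$. It satisfies the K\"unneth formula and Poincar\'e duality, and it is identified with $\Omega(X_K)$ for every $K$ which splits $X$.

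\medskip

Let $u=\prod_{i=1}^{p-1}[i](t)$. It is $t^{p-1}$ times a unit of $\Lambda[[t]]$. Define $\beta_j\in\Lambda((t))$ by
\[\prod_{i=1}^{p-1}\bigl(y+_\Omega[i](t)\bigr)=u\,(1+\beta_1y+\beta_2y^2+\cdots).\]
With $s_\alpha$ the Landweber--Novikov operations, the formula $\St(x)=u^m\sum_\alpha\beta^\alpha s_\alpha(x)$ for $x\in\Omega^m(U)$ defines a ring homomorphism $\St\colon\Omega(U)\to\Omega(U)((t))$.

The next statement is due to Quillen \cite{Qu} in topology and to Vishik \cite{Vi3} in characteristic $0$; see \cite{Ta} for a treatment using norms. Our passage to characteristic $p$ follows the approach taken for motivic cohomology in \cite{FS,Pr,AE}.

\begin{prop}\label{power}
Let $U$ be a smooth variety over any field and $x\in\Omega(U)$. There is a series $P\in\Omega(U)[[t]]$ with constant term $x^p$ such that $P-\St(x)\in\pp\,\Omega(U)((t))$.
\end{prop}

\begin{proof}
Put $c(x,y)=((x+y)^p-x^p-y^p)/p$. If $P$ and $P'$ work for $x$ and $x'$, then $PP'$ works for $xx'$, and $P+P'+\pp c(x,x')$ works for $x+x'$. For $\lambda\in\Zp$ one can take $\lambda+\pp(\lambda^p-\lambda)/p$. So we may assume that $U$ is connected and $x\in\MGL^{2m,m}(U)$.

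More generally, let $x\in\MGL^{2m,m}(\mathcal V)$, where $\mathcal V$ is a compact motivic space over a field or over $\Zp$. Then $x$ is the pull-back of the Thom class $\operatorname{th}(V)$ along a map $f\colon S^{2r,r}\wedge\mathcal V_+\to\operatorname{Th}(V)$, with $V$ a vector bundle of rank $m+r$ on a Grassmannian. Denote Euler classes by $e$, let $\mathcal L=\mathcal O(1)$ on $\mathbb P^\infty$, with $e(\mathcal L)=t$, and put
\[R=f^*\Bigl(\operatorname{th}(V)\prod_{i=1}^{p-1}e(V\otimes\mathcal L^i)\Bigr)\in\Omega(\mathcal V)[[t]].\]
By the definition of the $s_\alpha$, the pull-back of $R$ to a smooth variety is $u^r\St(x)$. Fix $l\geq r(p-1)$. Let $S$ be the complement of the zero section in $\mathcal O(-p)$ on $\mathbb P^l$, let $q\colon\mathbb A^{l+1}\smallsetminus0\to S$ be the natural $\mu_p$-torsor, and let $o=q(1,0,\dots,0)$. We look for $P\in\Omega^{pm}(\mathcal V\times S)$ with
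\begin{equation}\label{quillen}
u^rP=R,\qquad P|_{\mathcal V\times o}=x^p.
\end{equation}
A solution over $U$ is enough. Indeed, the Gysin sequence and \eqref{HM} give $\Omega(U\times S)=\Omega(U)[[t]]/(t^{l+1},[p](t))$. Lifting $P$ to a series and dividing by $u^r$, we get $P-\St(x)\in t\,\Omega(U)[[t]]+\pp\,\Omega(U)((t))$, and we subtract the first summand from $P$.

\medskip

Over a field of characteristic $\neq p$, the map $q$ is finite \'etale, with $q_*\mathcal O=\bigoplus_{i=0}^{p-1}\mathcal L^i$. We use the norm functor $q_\otimes$ on pointed motivic spaces \cite[\S3]{BHoy}. It is symmetric monoidal, it sends the Thom space of a bundle to that of its Weil restriction, and there is a natural diagonal $\mathrm{id}\to q_\otimes q^*$ \cite[\S6]{BEH}. Pull back the Thom class of the Weil restriction of $V$ along $q_\otimes q^*f$ and then along the diagonal of $\mathcal V$. Let $P$ be the result, divided by the Thom class of $q_*\mathcal O^r$.

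The diagonal of $\operatorname{Th}(V)$ is induced by the inclusion $V\subset V\otimes q_*\mathcal O$, and that of $S^{2r,r}$ by $\mathcal O^r\subset q_*\mathcal O^r$. So naturality of the diagonal with respect to $f$ gives $u^rP=R$. After adjoining the $p$-th roots of unity, $q$ is split over $o$ and the norm there is the $p$-th smash power. This extension has degree prime to $p$, so the second equality of \eqref{quillen} holds as well.

\medskip

Now let the characteristic be $p$. For $x\in\Lambda$ the assertion does not depend on the field, so it is already proved. By \eqref{HM} we may therefore assume $m\geq1$, and by continuity that $U$ is a smooth variety over $\mathbb F_p$.

Over $\Zp$, the spectrum $\MGL$ is the suspension spectrum of a framed motivic space \cite[Theorem 3.4.1]{E2}. Let $\mathcal W$ be the motivic space underlying the $S^{2m,m}$-suspension of this framed space. It carries a tautological class in $\MGL^{2m,m}(\mathcal W)$. Forgetting framed transfers commutes with base change \cite[Lemma 16]{Ho2}, and a suspension is grouplike. By the recognition principle \cite[Theorem 3.5.14]{E1}, $\mathcal W_{\mathbb F_p}$ is therefore the infinite loop space of $\Sigma^{2m,m}\MGL$ over $\mathbb F_p$. As $U$ is compact, $x$ is the pull-back, along a map $U\to\mathcal V_{\mathbb F_p}$, of a class defined on a compact motivic space $\mathcal V$ over $\Zp$. For this class, \eqref{quillen} has a solution $P_{\mathbb Q}$ over $\mathbb Q$, which we now specialize.

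Take $s>\dim(U\times S)$, and over $\Zp$ put
\[E'=\MGL_{(p)}/(a_1^s,\dots,a_s^s,a_{s+1},a_{s+2},\dots).\]
It is a finite extension of twists of $H\Zp$. Let $i$ and $j$ be the inclusions of the closed and generic points of $\Spec\Zp$. The purity transformation $\Sigma^{-2,-1}i^*\to i^!$ of \cite{DJK} is invertible on $H\mathbb Z$ (\cite{Sp}; see also \cite[\S4]{FS}, \cite{AE}), hence on $E'$. Its composite with $i^!\to i^*$ is multiplication by the Euler class of the normal bundle of $i$, which is zero. Thus $i^*E'\to i^*j_*j^*E'$ has an $\MGL$-linear retraction. For motivic spaces $\mathcal Y$ over $\Zp$ we obtain natural $\MGL^{*,*}(\mathcal Y)$-linear maps
\[E'^{\,*,*}(\mathcal Y_{\mathbb Q})\to E'^{\,*,*}(\mathcal Y_{\mathbb F_p})\]
which send $1$ to $1$. Apply this to the image of $P_{\mathbb Q}$ and pull back to $U\times S$. Since $u$, $R$ and $x^p$ are defined over $\Zp$, we get a solution of \eqref{quillen} over $U$ in $E'$-cohomology. By the choice of $s$, the theories $E'^{\,2w,w}$ and $\Omega^w$ agree on $U\times S$ and on $U$ for all $w\geq0$. This finishes the proof.
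\end{proof}

We turn to $Z$. Let $B=\Omega(\ov Z)$ and let $A\subset B$ be the $\Lambda$-subalgebra of rational classes. Let $\varepsilon\colon B\to\Lambda$ be the restriction to a point, and let $B_{\geq j}$ be the submodule generated by the elements of degree $\geq j$. The kernel of $\varepsilon$ is the nilpotent ideal $B^+=B_{\geq1}$. Put $A^+=A\cap B^+$.

\begin{lemma}\label{rho}
\begin{enumerate}
\item For every $x\in\Omega(\ov X)$ there is a rational $\rho\in B\otimes_\Lambda\Omega(\ov X)$ with $(\varepsilon\otimes1)\rho=x$.
\item If $\lambda\in\Lambda$ and $\lambda[\mathrm{pt}]\in A$, then $\lambda\,\Omega(\ov X)$ consists of rational classes. This applies to some power of $p$.
\item If $\rho\in B\otimes_\Lambda B$ is rational and $(\varepsilon\otimes1)\rho=0$, then $\rho\in(A^+\otimes1)(B\otimes_\Lambda B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $CH(Z\times X)\to CH(X_{F(Z)})$ is onto. By \eqref{HM} the same holds for $\Omega$, which is (1). For (2), push $(\lambda[\mathrm{pt}]\otimes1)\rho$ forward to $\ov X$, and note that $\lambda$ can be the degree of a closed point of $Z$.

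For (3), choose rational $\rho_i$ whose images under $\varepsilon\otimes1$ form a basis of $B$. They form a basis of $B\otimes B$ over $B\otimes1$. The matrix $(\mathrm{pr}_{1*}(\rho_i\rho_j))$ has entries in $A$. It is invertible modulo the nilpotent ideal $A^+$ by Poincar\'e duality, so it is invertible over $A$. Hence the coordinates of a rational $\rho$ lie in $A$. They lie in $A^+$ if $(\varepsilon\otimes1)\rho=0$.
\end{proof}

\begin{prop}\label{split}
Let $n\geq0$, and suppose that all cycles of codimension $\leq b_n$ on $\ov Z$ are rational. Then, for $0\leq i\leq n$, a power of $v_i$ kills $B/A$, and $h(X)[v_i^{-1}]$ is a finite sum of twists of $\one[v_i^{-1}]$.
\end{prop}

\begin{proof}
The constant term of $\pp$ is $p$. So, for a Laurent series $g$ with coefficients in a module without $p$-torsion, if $\pp g$ involves only positive powers of $t$, then so does $g$. Consequently, for $x$ in $\Lambda$, $B$ or $B\otimes B$, the series of Proposition \ref{power} is unique modulo $[p](t)$. Denote its class by $P(x)$. By uniqueness, $P$ commutes with pull-backs, $P(x)$ has a representative with rational coefficients when $x$ is rational, and
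\begin{equation}\label{rules}
P(xy)=P(x)P(y),\qquad P(x+y)=P(x)+P(y)+\pp c(x,y).
\end{equation}
The same uniqueness argument in the free module $B/B_{\geq j+1}$ gives
\begin{equation}\label{lead}
P(x)\equiv u^jx\pmod{B_{\geq j+1}}\qquad\text{for $x\in B$ of degree $j\geq1$.}
\end{equation}

Let $\mathfrak p$ be a prime ideal of $\Lambda$ which does not contain all of $v_0,\dots,v_n$. We claim that $A_{\mathfrak p}=B_{\mathfrak p}$. Let $\nu\leq n$ be minimal with $v_\nu\notin\mathfrak p$. By Lemma \ref{rho}(2) we may assume $\nu\geq1$. Let $\kappa$ be the residue field of $\mathfrak p$. Then
\[\kappa[[t]]/([p](t))=\kappa[t]/(t^{p^\nu}),\]
and in this ring $\pp=v_\nu t^{p^\nu-1}$ is nonzero and killed by $t$. Put
\[\omega=B^+/(A^++(B^+)^2),\qquad \mathfrak g=\Hom_\Lambda(\omega,\kappa).\]
Since $\omega$ is finitely generated and $B^+$ is nilpotent, it suffices to show that $\mathfrak g=0$. Suppose otherwise.

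We view $D\in\mathfrak g$ as a linear map $B\to\kappa$ vanishing on $A+(B^+)^2$, and apply it to series coefficientwise. By \eqref{rules}, the map $DP\colon B^+\to\kappa[t]/(t^{p^\nu})$ is additive, factors through $\omega$, and satisfies $DP(\lambda x)=P(\lambda)DP(x)$ for $\lambda\in\Lambda$. The \emph{order} of $D\neq0$ is the largest $j$ with $D(B_{\geq j})\neq0$. By hypothesis $B^+=A^++B_{\geq b_n+1}$. So the order $j$ exceeds $b_\nu$, whence $(p-1)j\geq p^\nu$ and $u^j=0$. By \eqref{lead},
\begin{equation}\label{order}
DP(B_{\geq j})=0\qquad\text{if $D$ has order $j$.}
\end{equation}

Call $D$ \emph{special} if $DP(B^+)\subset\kappa\pp$. A nonzero $D$ of minimal order $j$ is special. Indeed, by minimality the quotient of $\omega$ by the image of $B_{\geq j}$ has no nonzero map to $\kappa$, so it is killed by some $\lambda\notin\mathfrak p$. Then $P(\lambda)DP(x)=0$ for all $x\in B^+$ by \eqref{order}. As $P(\lambda)$ has constant term $\lambda^p\neq0$, we get $DP=0$.

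\medskip

Now choose a nonzero special $D$ whose order $j$ is maximal. For $x\in B$, take a rational $\rho\in B\otimes B$ with $(\varepsilon\otimes1)\rho=x$, and set
\[\partial x=-(D\otimes1)\rho\in\kappa\otimes_\Lambda B.\]
By Lemma \ref{rho}(3) this does not depend on $\rho$. Hence $\partial$ extends to a $\kappa$-linear derivation of $\kappa\otimes B$. It vanishes on $A$, since for $x\in A$ we can take $\rho=1\otimes x$. The restriction of $\rho$ to the diagonal is rational, so it is killed by $D$. This says that $(D\otimes\varepsilon+\varepsilon\otimes D)\rho=0$, that is, $\varepsilon\partial=D$. As $\partial^p$ is again a derivation vanishing on $A$, the map $D'=\varepsilon\partial^p$ belongs to $\mathfrak g$.

Let $x\in B^+$, and write $\rho=1\otimes x+\sum_l y_l\otimes x_l$ with $y_l\in B^+$. Modulo $(B^+)^2\otimes B$, the rules \eqref{rules} give
\[P(\rho)\equiv1\otimes P(x)+\sum_lP(y_l)\otimes P(x_l)+\pp\sum_ly_l\otimes x^{p-1}x_l.\]
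The series $P(\rho)$ has rational coefficients and $(\varepsilon\otimes1)P(\rho)=P(x)$, so it computes $\partial P(x)$. Write $DP(y_l)=\gamma_l\pp$ with $\gamma_l\in\kappa$. Since $\pp P(x_l)=\pp x_l^p$, we find
\[\partial P(x)=\pp\Bigl(x^{p-1}\partial x-\sum_l\gamma_lx_l^p\Bigr).\]
Apply $\varepsilon\partial^{p-1}$. The $p$-th powers disappear. As $\varepsilon(x)=0$, the only terms of the Leibniz expansion which survive are those in which each of the $p-1$ factors $x$ is differentiated once. Thus
\[D'P(x)=(p-1)!\,\pp D(x)^p=-\pp D(x)^p.\]
It follows that $D'$ is special and that $D'P(B_{\geq j})\neq0$. By \eqref{order}, the order of $D'$ is greater than $j$. This contradiction proves the claim. Since $B/A$ is finitely generated, it is killed by a power of each of $v_0,\dots,v_n$.

\medskip

Let $v$ be one of these elements, with $v^sB\subset A$. By Lemma \ref{rho}(2), there are classes in $\Omega(X)$ which restrict to $v^s$ times a homogeneous basis of $\Omega(\ov X)$. They define a map from a sum of twists of $\one$ to $h(X)$. Let $C$ be its cone with $v$ inverted. Then $C$ vanishes over every field which splits $X$, and so over all residue fields of $Z$. Pull-back to the points of $Z$ is conservative \cite[Corollary 14, Theorem 18]{Ho2}, so $C$ vanishes over $Z$ and $h(Z)\otimes C=0$. Finally, a class in $\Omega(Z)$ restricting to $v^s[\mathrm{pt}]$ has push-forward $v^s\in\Lambda$, so $\one[v^{-1}]$ is a retract of $h(Z)[v^{-1}]$. Therefore $C=0$.
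\end{proof}

\section{Proof of Theorem \ref{main}}

As in \cite{KM} and \cite{Fi1}, we start by moving the problem from $Y$ to $X$.

\begin{lemma}[{\cite[Proposition 2.8]{KM}}]\label{reduce}
Suppose that $CH^{m-i}(X)\to CH^{m-i}(X_{F(y)})$ is onto for all $i$ and all points $y\in Y$ of codimension $i$. Then $CH^m(Y)\to CH^m(Y_{F(X)})$ is onto.
\end{lemma}

\begin{proof}
Filter $CH^m(Y\times X)$ by the codimension in $Y$ of the image of a cycle. The $i$-th quotient is generated by the groups $CH^{m-i}(X_{F(y)})$ with $y$ of codimension $i$. Hence $CH^m(Y\times X)$ is generated by external products. It surjects onto $CH^m(Y_{F(X)})$, and external products are sent to classes coming from $Y$.
\end{proof}

We thus have to control the Chow groups of $X$ under field extensions. They may have torsion in the relevant range, so we use a finer theory. Fix $n\geq1$. Let $\mathfrak a\subset\Lambda$ be the ideal generated by the $a_j$ other than $v_1,\dots,v_{n-1}$, and let $E$ be the quotient of $\one$ by these $a_j$. This is the truncated Brown--Peterson spectrum $BP\langle n-1\rangle$, and
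\[E/(v_1,\dots,v_{n-1})=H:=H\Zp.\]
The group $E^m(X)=E^{2m,m}(X)$ is the degree $m$ part of $\Omega(X)/\mathfrak a\,\Omega(X)$. It surjects onto $CH^m(X)$.

\begin{prop}\label{key}
Suppose that all cycles of codimension $\leq b_{n-1}$ on $\ov Z$ are rational. Then $E^m(X)\to E^m(\ov X)$ is bijective for $0\leq m<b_n$. For $m=b_n$ there is an exact sequence
\[0\to E^m(X)\to E^m(\ov X)\to\Theta^{n+1}(X)\to0,\]
compatible with extensions of the base field.
\end{prop}

\begin{proof}
If $n=1$, then $E=H$, and the Galois group acts trivially on $CH^1(\ov X)$ by Lemma \ref{rho}(2). The statement follows from the classical exact sequence
\[0\to\operatorname{Pic}X\to(\operatorname{Pic}\ov X)^{\mathrm{Gal}}\to\operatorname{Br}F\to\operatorname{Br}F(X).\]

Let $n\geq2$. We use induction on $m\leq b_n$. By the induction hypothesis all cycles of codimension $<m$ on $\ov X$ are rational. Choose classes $x_l\in\Omega^{m_l}(X)$ which lift a basis of $CH^{<m}(\ov X)$, taking $1$ in codimension $0$. They define a triangle
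\[T=\bigoplus_l\one\{-m_l\}\longrightarrow h(X)\longrightarrow N.\]
We have $\pi_k(N)=0$ for $k<0$. Over $\Fs$, the module $N$ becomes a finite sum $\ov N$ of twists $\one\{-e\}$ with $e\geq m$. Since $\pi_0^m(E\otimes T)$ injects into $E^m(\ov X)$, the map $E^m(X)\to E^m(\ov X)$ has the same kernel and cokernel as
\begin{equation}\label{resN}
\pi_0^m(E\otimes N)\to\pi_0^m(E\otimes\ov N).
\end{equation}

For a module $Q$, define a triangle $\Gamma Q\to Q\to LQ$ by
\[\Gamma Q=Q\otimes\bigotimes_{i=0}^{n-1}\operatorname{fib}\bigl(\one\to\one[v_i^{-1}]\bigr).\]
The module $LQ$ is a finite extension of the modules $\Sigma^{1-|J|}Q[v_i^{-1}:i\in J]$, for $\emptyset\neq J\subset\{0,\dots,n-1\}$. On the other side, $\Sigma^n\Gamma E=E/(p^\infty,v_1^\infty,\dots,v_{n-1}^\infty)$. Filtering by the powers of $v_1,\dots,v_{n-1}$, we get an exhaustive increasing filtration of $\Gamma E$ with quotients
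\begin{equation}\label{layers}
\Sigma^{-n}(H/p^\infty)\{-s\},\qquad s=\sum_{i=1}^{n-1}c_i(p^i-1),\quad c_i\geq1.
\end{equation}
The smallest value $s=b_n-n\geq1$ occurs once, at the bottom of the filtration.

The next two lemmas deal with $\Gamma E\otimes N$ and with $LE\otimes N$ respectively. Write $H^{a,w}(N)=\pi^w_{2w-a}(H/p^\infty\otimes N)$. This group is zero for $w<0$.

\begin{lemma}\label{BL}
Let $0\leq w<m$. Then $H^{a,w}(N)=0$ for $a\leq w$, and $H^{w+1,w}(N)$ is naturally isomorphic to $\Theta^{w+1}(X)$.
\end{lemma}

\begin{proof}
The groups $H^{*,w}(N)$ are the cohomology of the cone $C_{\mathrm{mot}}$ of the map
\[\bigoplus_lR\Gamma(F,\QZ(w-m_l))[-2m_l]\to R\Gamma(X,\QZ(w))\]
given by the products with the $x_l$, motivic complexes of negative weight being zero. Let $C_{\et}$ be the same cone for the \'etale topology, and complete to a triangle $C_{\mathrm{mot}}\to C_{\et}\to C'$.

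On a smooth variety, $\QZ(w)$ is the truncation $\tau_{\leq w}$ of the direct image of its \'etale version to the Zariski site. This is the Beilinson--Lichtenbaum theorem, proved in \cite{Vo} and, in characteristic $p$, in \cite{GL}. So the cone of the map from motivic to \'etale cohomology lives in degrees $\geq w+1$. In degree $w+1$ it is $H^{w+1}(F)$ for $\Spec F$. For $X$ it is a subgroup of $H^{w+1}(F(X))$, by the Gersten resolution (\cite{GS} in characteristic $p$). The summand indexed by $l$ contributes only in degrees $\geq w+1+m_l$. It follows that
\[H^a(C')=0\quad(a<w),\qquad H^w(C')=\Theta^{w+1}(X).\]

Over $\Fs$ the group $\Theta^{w+1}$ vanishes, and $\ov C_{\mathrm{mot}}=0$ because $w<m$. So $\ov C_{\et}$ lives in degrees $\geq w+1$. By the Hochschild--Serre spectral sequence the same holds for $C_{\et}$, and $H^{w+1}(C_{\et})$ injects into $H^{w+1}(\ov C_{\et})$. In particular the map $H^{w+1}(C_{\mathrm{mot}})\to H^{w+1}(C_{\et})$ is zero. Hence $H^a(C_{\mathrm{mot}})=H^{a-1}(C')$ for $a\leq w+1$.
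\end{proof}

\begin{lemma}\label{local}
The restriction $\pi_0^m(LE\otimes N)\to\pi_0^m(LE\otimes\ov N)$ is bijective.
\end{lemma}

\begin{proof}
Call a module \emph{cellular} if it lies in the localizing subcategory generated by the twists of $\one$. Equivalences of cellular modules are detected by $\pi_*$. We may replace $N$ by its cellular approximation, since this does not change $\pi_*(Q\otimes N)$ for cellular $Q$. As $\pi_k(\one)=0$ for $k<0$ and $\pi_0(\one)=\Lambda$, cellular modules carry a $t$-structure, compatible with $\otimes$, whose heart is the category of graded $\Lambda$-modules and whose homotopy objects are the $\pi_k$. Put
\[\uL=\tau_{\leq0}\one,\qquad I=\tau_{\geq1}\one,\qquad Q_j=E\otimes\uL\otimes I^{\otimes j}.\]

We first check that
\begin{equation}\label{weights}
\pi_*^w(LQ_j)=\pi_*^w(Q_j)\qquad\text{for }w\leq0.
\end{equation}
The module $H$ is a commutative algebra, being the zero slice of $\one$, and $\pi_*^w(H)=0$ for $w<0$. So a cellular $H$-module has $\pi_*^w=0$ for all $w<0$ if and only if it lies in the localizing subcategory generated by the $H\{-e\}$ with $e\geq0$. This subcategory is closed under $\otimes_H$. It contains $H\otimes\uL=\uL/(a_1,a_2,\dots)$, whose only nonzero homotopy group is $\pi_0^0=\Zp$. Hence it contains $H\otimes I$ and all $H\otimes\uL\otimes I^{\otimes j}$. Since $s\geq1$ in \eqref{layers}, we get $\pi_*^w(\Gamma Q_j)=0$ for $w\leq0$, which is \eqref{weights}.

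Let $M=\pi_0(\ov N)$. It is a free $\Lambda$-module on finitely many generators of degrees $e\geq m$. The restriction $\pi_0(N)\to M$ defines a morphism
\[\varphi\colon\uL\otimes N\to\bigoplus_e\uL\{-e\}.\]
Let $v$ be one of $v_0,\dots,v_{n-1}$. By Proposition \ref{split}, the homotopy of $(\uL\otimes h(X))[v^{-1}]$ is $\Omega(\ov X)[v^{-1}]$, concentrated in $\pi_0$. That of $(\uL\otimes T)[v^{-1}]$ is the submodule spanned by the $x_l$. So $\varphi[v^{-1}]$ is an equivalence, and therefore $L\varphi$ is one too. With \eqref{weights} we obtain
\[\pi_k^m(LQ_j\otimes N)=\bigoplus_e\pi_k^{m-e}(LQ_j)=\bigoplus_e\pi_k^{m-e}(Q_j).\]
This group is zero for $k<j$, and it is $(M/\mathfrak aM)^m$ for $k=j=0$.

The functor $L$ lowers connectivity by at most $n-1$, so $\pi_k^m(LE\otimes I^{\otimes j}\otimes N)=0$ for $k\leq0$ and $j\geq n$. Descending induction with the triangles $I^{\otimes(j+1)}\to I^{\otimes j}\to\uL\otimes I^{\otimes j}$ extends this to all $j\geq1$. The triangle for $j=0$ then gives
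\[\pi_0^m(LE\otimes N)\simeq\pi_0^m(LQ_0\otimes N)=(M/\mathfrak aM)^m.\]
After inverting $p$ we have $LE=E$, and this isomorphism is induced by the restriction $\pi_0(N)\to M$. The same description holds over $\Fs$. As $M/\mathfrak aM$ is torsion-free, the two isomorphisms are compatible with restriction, and the lemma follows.
\end{proof}

We can now finish the proof of Proposition \ref{key}. A quotient \eqref{layers} contributes to $\pi_k^m(\Gamma E\otimes N)$ the group
\[H^{2w-n-k,w}(N),\qquad w=m-s\leq m-b_n+n\leq n.\]
Here $w<m$. By Lemma \ref{BL} the group vanishes for $k=0$. It also vanishes for $k=-1$ unless $w=n$. That happens only for $m=b_n$ and the bottom quotient, and the group is then $\Theta^{n+1}(X)$. Since $\pi_{-1}(E\otimes N)=0$, the triangle $\Gamma E\to E\to LE$ gives an exact sequence
\[0\to\pi_0^m(E\otimes N)\to\pi_0^m(LE\otimes N)\to\Theta\to0,\]
where $\Theta=0$ if $m<b_n$ and $\Theta=\Theta^{n+1}(X)$ if $m=b_n$. Over $\Fs$ the last term is zero, so Lemma \ref{local} identifies the first arrow with \eqref{resN}. Over an extension of $F$ we may use the same classes $x_l$, and the sequence is then compatible with base change.
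\end{proof}

We deduce the three assertions of Theorem \ref{main}. If $d$ is finite, let $n\geq1$ be such that $b_{n-1}<d\leq b_n$. If $d=\infty$, let $n$ be arbitrarily large. The hypothesis of Proposition \ref{key} holds over $F$, and hence over every extension $K/F$. For $0\leq m<b_n$, both $E^m(X)$ and $E^m(X_K)$ are therefore identified with $E^m(\ov X)$. So $CH^m(X)\to CH^m(X_K)$ is onto, and Lemma \ref{reduce} gives (1).

\medskip

Let $d$ be finite. The case $X=Z$, $K=\Fs$ of what we have just proved shows that $d\geq b_n$, so $d=b_n$. The group $\Theta^{n+1}(Z)$ is the cokernel of $E^d(Z)\to E^d(\ov Z)$. It is a finitely generated torsion $\Zp$-module, and it surjects onto the nonzero cokernel of $CH^d(Z)\to CH^d(\ov Z)$. Thus it is finite and nonzero.

Suppose that $\Theta^{n+1}(X)$ injects into $H^{n+1}(F(\zeta))$. Comparing the exact sequences of Proposition \ref{key} over $F$ and over $F(\zeta)$, we see that $E^d(X)\to E^d(X_{F(\zeta)})$ is onto, and so is $CH^d(X)\to CH^d(X_{F(\zeta)})$. The points of $Y$ of positive codimension involve only codimensions $<d$ on $X$. Hence Lemma \ref{reduce} applies with $m=d$, which proves (2).

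\medskip

Finally, let $X=Z$. Since $CH(Z_{F(Z)})=CH(\ov Z)$, surjectivity fails in codimension $d$ for $Y=Z$. Embed $Z$ in a projective space with codimension at least $2$, and let $Y$ be the blow-up along $Z$. This variety is rational, so it satisfies the condition in (2). The group $CH^d(Z_K)$ is a direct summand of $CH^{d+1}(Y_K)$, naturally in $K$. So surjectivity fails for $Y$ in codimension $d+1$. This gives (3), and Theorem \ref{main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{AE} T.~Annala, E.~Elmanto, \emph{Motivic Steenrod operations at the characteristic via infinite ramification}, arXiv:2506.05585.

\bibitem{BEH} T.~Bachmann, E.~Elmanto, J.~Heller, \emph{Motivic colimits and extended powers}, preprint (2021).

\bibitem{BHop} T.~Bachmann, M.~J.~Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem{BHoy} T.~Bachmann, M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

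\bibitem{DJK} F.~D\'eglise, F.~Jin, A.~A.~Khan, \emph{Fundamental classes in motivic homotopy theory}, J. Eur. Math. Soc. 23 (2021).

\bibitem{E1} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo, M.~Yakerson, \emph{Motivic infinite loop spaces}, Camb. J. Math. 9 (2021).

\bibitem{E2} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo, M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).

\bibitem{Fi1} R.~Fino, \emph{Rationality of cycles on function field of exceptional projective homogeneous varieties}, arXiv:1306.1180.

\bibitem{Fi2} R.~Fino, \emph{Rationality of cycles over function fields of $SL_1(A)$-torsors}, arXiv:1409.2029.

\bibitem{FS} M.~Frankland, M.~Spitzweck, \emph{Towards the dual motivic Steenrod algebra in positive characteristic}, arXiv:1711.05230.

\bibitem{GMS} S.~Garibaldi, A.~Merkurjev, J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, Univ. Lecture Ser. 28, Amer. Math. Soc., 2003.

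\bibitem{GL} T.~Geisser, M.~Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. 139 (2000).

\bibitem{GS} M.~Gros, N.~Suwa, \emph{La conjecture de Gersten pour les faisceaux de Hodge--Witt logarithmique}, Duke Math. J. 57 (1988).

\bibitem{Ho1} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).

\bibitem{Ho2} M.~Hoyois, \emph{The localization theorem for framed motivic spaces}, Compos. Math. 157 (2021).

\bibitem{Ka} R.~Kane, \emph{The homology of Hopf spaces}, North-Holland, 1988.

\bibitem{KM} N.~Karpenko, A.~Merkurjev, \emph{On standard norm varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{LS} A.~Lavrenov, P.~Sechin, \emph{Invertible Morava motives in quadrics}, arXiv:2504.20029.

\bibitem{PS} V.~Petrov, N.~Semenov, \emph{Hopf-theoretic approach to motives of twisted flag varieties}, Compos. Math. 157 (2021).

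\bibitem{PSZ} V.~Petrov, N.~Semenov, K.~Zainoulline, \emph{$J$-invariant of linear algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem{Pr} E.~Primozic, \emph{Motivic Steenrod operations in characteristic $p$}, Forum Math. Sigma 8 (2020).

\bibitem{Qu} D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971).

\bibitem{SS} P.~Sechin, N.~Semenov, \emph{Applications of the Morava $K$-theory to algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem{Sp} M.~Spitzweck, \emph{A commutative $\mathbb P^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).

\bibitem{Ta} T.~Tausendpfund, \emph{Motivic $C_p$-power operations in $\MGL$}, arXiv:2610.35903.

\bibitem{Vi1} A.~Vishik, \emph{Generic points of quadrics and Chow groups}, Manuscripta Math. 122 (2007).

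\bibitem{Vi2} A.~Vishik, \emph{Rationality of integral cycles}, Doc. Math., Extra Volume for A.~Suslin (2010).

\bibitem{Vi3} A.~Vishik, \emph{Symmetric operations for all primes and Steenrod operations in algebraic cobordism}, Compos. Math. 152 (2016).

\bibitem{VY} A.~Vishik, N.~Yagita, \emph{Algebraic cobordisms of a Pfister quadric}, J. Lond. Math. Soc. 76 (2007).

\bibitem{Vo} V.~Voevodsky, \emph{On motivic cohomology with $\mathbb Z/l$-coefficients}, Ann. of Math. 174 (2011).

\bibitem{Wi} W.~S.~Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson cohomology, II}, Amer. J. Math. 97 (1975).

\end{thebibliography}
\end{document}
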